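\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title{A short proof of the classification of\\
divisorial contractions to compound $A_1$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
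\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\maketitle

\begin{abstract}
Kawakita showed that the threefold divisorial contractions to a c$A_1$ point are weighted blow-ups, and he listed their weights. We give a short proof of his theorem, in which the weighted blow-up is recognized by the pole of one logarithmic $3$-form.
\end{abstract}

\section{Introduction}\label{sec:intro}
A divisorial contraction is determined by the valuation of its exceptional divisor, so describing it amounts to finding good coordinates for that valuation. M.~Kawakita did this for smooth points of threefolds in \cite{Kk01} and for c$A_1$ points in \cite{Kk02}. This paper gives a new proof of the second result.

\begin{Theorem}\label{th:intro}
\textup{($=$ \textbf{Theorem \ref{th:main}}.)}
Every threefold divisorial contraction $f\colon (Y\supset E)\to(X\ni P)$ to a c$A_1$ point is a weighted blow-up with respect to some analytic identification of $P\in X$ with $o\in(xy+z^2+w^N=0)\subset\bC^4$. The weights can be taken in one of two forms.

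\smallskip
\noindent\textup{(\ref{th:intro}.1)}
$\wt(x,y,z,w)=(s,2t-s,t,1)$, with $1\le s\le t\le N/2$ and $\gcd(s,t)=1$.\\
\textup{(\ref{th:intro}.2)}
$\wt(x,y,z,w)=(1,5,3,2)$, with $N=3$.
\end{Theorem}

Let $a$ be the discrepancy of $E$. The main point is to look for only two functions, and to postpone all questions about $N$ and the other weights. If $X$ is written as $xy+g(z,w)=0$ and
\[
\ord_E z+\ord_E w\ge a+1,
\]
then $dx\wedge dz\wedge dw/(xzw)$ has a pole along $E$, and this alone forces $f$ to be a weighted blow-up (Proposition \ref{prop:key}). Whether two given functions can serve as $z,w$ in such an equation depends only on their linear parts. So they can be found by linear algebra, once Riemann-Roch has given the colengths of the first valuation ideals. All the remaining restrictions on the weights and on $N$ come from one inequality (Lemma \ref{lem:test}).

The proof in \cite{Kk02} uses a tower of blow-ups, multiplicity estimates for a linear system along this tower, Shokurov's connectedness lemma as applied by A.~Corti to the ordinary double point \cite{Co00}, and partial resolutions of special Du Val surfaces. The later classification over c$A_n$ and c$A/n$ points \cite{Kk03}, \cite{Kk05} rests on the general elephant theorem; see \cite{Kk23} for an account of the subject. We need none of these tools, and we do not compute the singularities of any weighted blow-up.

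Several ideas are borrowed. The numerical method of Section \ref{sec:RR} is Kawakita's (\cite{Kk01}, \cite{Kk02}, \cite[Section 2]{Kk05}), and so is the count of monomials in Lemma \ref{lem:gen}. We prove the part we need directly from M.~Reid's formula. Proposition \ref{prop:key} is a variant of the familiar fact that log canonical places of a toric pair are toric, and a related criterion for recognizing weighted blow-ups appears in \cite{Kk03}. Comparison of discrepancies goes back to Y.~Kawamata \cite{Km96}. Auxiliary weights like those in Lemma \ref{lem:test} were used by J.-J.~Chen \cite{Ch22} to study canonical thresholds, with the classification as an input.

\section{Statement of Theorem}\label{sec:statement}
The ground field is $\bC$. Varieties are algebraic, but coordinates are analytic. A weighted blow-up in analytic coordinates is still algebraic, being the blow-up of an ideal of finite colength.

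\begin{Definition}
A \textit{divisorial contraction} is a projective birational morphism $f\colon Y\to X$ of normal varieties, of relative Picard number one, such that $Y$ is $\bQ$-factorial and terminal, $-K_Y$ is $f$-ample, and the exceptional locus is a prime divisor $E$.
\end{Definition}

A threefold point $P\in X$ is \textit{c$A_1$} if its general hyperplane section is a Du Val singularity of type $A_1$. When $P=f(E)$, it is an isolated singularity because terminal threefold singularities are isolated. It is then analytically isomorphic to $o\in(xy+z^2+w^N=0)$ for a unique $N\ge2$, and it is Gorenstein and terminal \cite[Theorem 1.1]{R83}.

\begin{Theorem}[Kawakita]\label{th:main}
Let $f\colon (Y\supset E)\to(X\ni P)$ be a germ of a threefold divisorial contraction such that $f(E)=P$ is a c$A_1$ point. There is an analytic identification of $P\in X$ with $o\in(xy+z^2+w^N=0)\subset\bC^4$ under which $f$ is a weighted blow-up with one of the following systems of weights.

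\smallskip
\noindent\textup{(\ref{th:main}.1)}
$\wt(x,y,z,w)=(s,2t-s,t,1)$, with $1\le s\le t\le N/2$ and $\gcd(s,t)=1$.\\
\textup{(\ref{th:main}.2)}
$\wt(x,y,z,w)=(1,5,3,2)$, with $N=3$.
\end{Theorem}

\begin{Notation}
We fix such an $f$ and write $K_Y=f^*K_X+aE$. Then $a$ is a positive integer, $-E$ is $f$-ample, and $E^3>0$. Let $(\cO,\fm)$ be the analytic local ring of $X$ at $P$, and put
\[
\nu=\ord_E,\qquad \fa_i=\{h\in\cO\mid \nu(h)\ge i\},\qquad d_i=\dim\fa_i/\fa_{i+1}.
\]
For $i\ge1$ let $V_i$ be the image of $\fa_i$ in the $4$-dimensional space $\fm/\fm^2$.

Let $q$ be the quadratic form, of rank $3$ or $4$, which defines the tangent cone at $P$. The exceptional divisor $G$ of the ordinary blow-up of $P$ is the integral quadric $(q=0)\subset\bP^3$. It has discrepancy $1$, and $\ord_G$ is the $\fm$-adic order.
\end{Notation}

\section{Riemann-Roch Computation}\label{sec:RR}
The purpose of this section is to find $d_i$ for $i<a$. After compactifying and resolving away from $P$, we may suppose that $X$ and $Y$ are projective and that $X\setminus\{P\}$ is smooth. Put $B_r(k)=\overline k(r-\overline k)/(2r)$, where $\overline k\in\{0,\dots,r-1\}$ is the residue of $k$ modulo $r$. This is an even function of $k$. We quote four general results.

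\begin{Theorem}\label{th:quoted}
Let $Y$ be a projective terminal threefold and $D$ a $\bQ$-Cartier Weil divisor on $Y$.

\smallskip
\noindent\textup{(\ref{th:quoted}.1) (\cite[Corollary 5.2]{Km88}.)}
At a point of index $n$, the divisor $nD$ is Cartier.

\smallskip
\noindent\textup{(\ref{th:quoted}.2) (\cite{M85}, \cite[Section 6]{R87}.)}
A point of index $n\ge2$ deforms to its basket, a finite collection of quotient singularities $Q$ of types $\frac1{r_Q}(1,-1,b_Q)$ with $r_Q\ge2$ and $\gcd(r_Q,b_Q)=1$. Every $r_Q$ divides $n$, and some $r_Q$ equals $n$. A point of index $5$ whose basket has just one member is isomorphic to that member.

\smallskip
\noindent\textup{(\ref{th:quoted}.3) (\cite[Theorem 10.2]{R87}.)}
If $k\ge0$ and $D-kK_Y$ is Cartier, then
\begin{align*}
\chi(\cO_Y(D))={}&\chi(\cO_Y)+\frac1{12}D(D-K_Y)(2D-K_Y)+\frac1{12}D\cdot c_2(Y)\\
&+\sum_Q\Bigl(-k\frac{r_Q^2-1}{12r_Q}+\sum_{j=0}^{k-1}B_{r_Q}(jb_Q)\Bigr),
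\end{align*}
where $Q$ runs through the baskets of all the non-Gorenstein points.

\smallskip
\noindent\textup{(\ref{th:quoted}.4) (\cite[Theorem 1-2-5, Remark 1-2-6]{KMM87}.)}
If $f\colon Y\to X$ is a projective birational morphism and $D-K_Y$ is $f$-nef, then $R^jf_*\cO_Y(D)=0$ for $j>0$.
\end{Theorem}

Let $r$ be the least common multiple of the $r_Q$, that is, the least positive integer with $rK_Y$ Cartier. By (\ref{th:quoted}.1), $rE$ is Cartier. Hence $(r/\gcd(a,r))K_Y$ is Cartier, and so $\gcd(a,r)=1$. Writing $rE$ up to linear equivalence as a difference of very ample surfaces which avoid the singular points, we also see that $rE^3$ is a positive integer.

Choose $e\ge0$ with $ae\equiv-1$ modulo $r$, so that $-E-eK_Y$ is Cartier. Define $v_Q$ by $v_Q\equiv\pm eb_Q$ modulo $r_Q$ and $1\le v_Q\le r_Q/2$. It is prime to $r_Q$. Let $J$ be the list of the pairs $(r_Q,v_Q)$.

\begin{Lemma}\label{lem:compare}
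Let $F$ be a prime divisor over $X$ with center $P$ and discrepancy $c<a$. Then the discrepancy of $F$ over $Y$ is $c-a\ord_FE$, and
\[
0<\ord_FE<c/a.
\]
In particular, if $a\ge2$, then $r_Q>a$ for some $Q$.
\end{Lemma}

\begin{proof}
The formula follows from $K_Y=f^*K_X+aE$. As $F\ne E$, the center of $F$ on $Y$ is a proper subvariety of $E$. So $\ord_FE>0$, and $c-a\ord_FE>0$ because $Y$ is terminal. For the last assertion take $F=G$. If a point of its center on $Y$ has index $n$, then $\ord_GE\in\frac1n\bZ$ by (\ref{th:quoted}.1). Thus $n>a$, and we apply (\ref{th:quoted}.2).
\end{proof}

\begin{Proposition}\label{prop:num}
If $a\ge2$, then one of the following holds.

\smallskip
\noindent\textup{(\ref{prop:num}.1)} $d_1=0$ and $a\le3$.\\
\textup{(\ref{prop:num}.2)} $a=4$, $J=\{(5,2)\}$, $d_1=1$ and $d_2=2$.\\
\textup{(\ref{prop:num}.3)} There is an integer $m\ge1$ such that $d_i=1+\lfloor i/m\rfloor$ for $0\le i<a$.
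\end{Proposition}

\begin{proof}
Put $\ell(i)=\dim\cO/\fa_i$, and let $0\le i\le a$. By (\ref{th:quoted}.4),
\[
\chi(\cO_Y(K_Y-iE))=\chi(\cO_X(K_X)),\qquad
\chi(\cO_Y(-iE))=\chi(\cO_X)-\ell(i).
\]
We compute the left sides by (\ref{th:quoted}.3), with $k=ie+1$ and $k=ie$, and subtract. The terms independent of $i$ cancel since $\ell(0)=0$, and what remains is
\begin{equation}\label{eq:RR}
\ell(i)=\frac{i^2}{2}aE^3+\sum_QB_{r_Q}(iv_Q)\qquad(0\le i\le a).
\end{equation}
Put $\sigma=\sum_Qv_Q$. As $\ell(1)=1$, the cases $i=1,2$ read
\[
aE^3=2-\sigma+\sum_Q\frac{v_Q^2}{r_Q},\qquad d_1=3-\sigma.
\]
Thus $\sigma\le3$. Recall that $raE^3$ is a positive multiple of $a$.

Suppose $\sigma=3$, so that $d_1=0$. If $J=\{(r,3)\}$, then $r\ge7$ and $raE^3=9-r\le2$. If $J=\{(r_1,1),(r_2,2)\}$, then $r_2\ge5$ and
\[
raE^3\le r_1r_2aE^3=4-(r_1-1)(r_2-4)\le3.
\]
If $J$ has three members, then $aE^3=\sum_Q1/r_Q-1>0$. The indices are then $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $raE^3\le2$. In every case (\ref{prop:num}.1) holds.

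Suppose $J=\{(r,2)\}$. Then $r\ge5$ is odd and $raE^3=4$, so $a$ is $2$ or $4$. Formula (\ref{eq:RR}) becomes $\ell(i)=\max\{i,3i-r\}$. This gives (\ref{prop:num}.2) if $(a,r)=(4,5)$. It gives (\ref{prop:num}.3) with $m=3$ if $(a,r)=(4,7)$, and with $m=a$ otherwise.

In the remaining case $J$ has at most two members, all with $v_Q=1$. Since $B_1=0$, we may add pairs $(1,1)$ and write $J=\{(r_1,1),(r_2,1)\}$ with $r_1\le r_2$. Then $aE^3=1/r_1+1/r_2$, and (\ref{eq:RR}) yields
\[
d_i=\ell(i+1)-\ell(i)=1+\lfloor i/r_1\rfloor+\lfloor i/r_2\rfloor\qquad(0\le i<a).
\]
By Lemma \ref{lem:compare} we have $r_2>a$, so (\ref{prop:num}.3) holds with $m=r_1$.
\end{proof}

\section{First Step: Adapted Coordinates}\label{sec:first}
Here we reduce the theorem to a search for two functions.

\begin{Definition}\label{def:adapted}
Coordinates $x,y,z,w$ are \textit{adapted} if they identify $P\in X$ with a hypersurface $o\in(xy+g(z,w)=0)\subset\bC^4$ and
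\[
\nu(z)+\nu(w)\ge a+1.
\]
We then give $x,y,z,w$ the weights $\nu(x),\nu(y),\nu(z),\nu(w)$, and write $\wt$ for the weighted order of a power series. We always arrange that $\nu(x)\le\nu(y)$.
\end{Definition}

\begin{Remark}\label{rem:Morse}
Suppose that $z,w\in\fm$ are linearly independent modulo $\fm^2$, and that $q$ is non-degenerate on the plane $z=w=0$ in the tangent space. By the Morse lemma with parameters $z,w$, they extend to coordinates in which $X$ has an equation $xy+g(z,w)=0$. In any such equation $g$ has multiplicity exactly $2$, because $q$ has rank at least $3$.
\end{Remark}

\begin{Proposition}\label{prop:key}
In adapted coordinates,
\[
\nu(z)+\nu(w)=a+1,\qquad \nu(x)+\nu(y)=\wt g,
\]
and each $\fa_i$ is generated by the monomials of weight at least $i$. Consequently $f$ is the weighted blow-up with these weights.
\end{Proposition}

\begin{proof}
Take coordinates $\tau,u_1,u_2$ on $Y$ at a general point of $E$, with $E=(\tau=0)$. Let $\bar x=\tau^{\nu(x)}x_0(u_1,u_2)$ be the leading term of $x$ as a series in $\tau$, and define $\bar y,\bar z,\bar w$ likewise. Then $dx/x$ is a section of $\Omega_Y^1(\log E)$, congruent to $d\bar x/\bar x$ modulo $\tau\Omega_Y^1(\log E)$. The same holds for $z$ and $w$.

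The Poincar\'e residue $\omega=dx\wedge dz\wedge dw/x$ generates $\cO_X(K_X)$ at $P$, so it vanishes to order $a$ along $E$. Therefore
\[
\frac{\omega}{zw}=\frac{dx}{x}\wedge\frac{dz}{z}\wedge\frac{dw}{w}
\]
has order $a-\nu(z)-\nu(w)\le-1$ along $E$. Being logarithmic, it has at most a simple pole, and the first equality follows. Moreover it differs from $d\bar x\wedge d\bar z\wedge d\bar w/(\bar x\bar z\bar w)$ by a regular form. Hence $d\bar x\wedge d\bar z\wedge d\bar w\ne0$, and $\bar x,\bar z,\bar w$ are algebraically independent over $\bC$.

For a non-zero series $H(x,y,z,w)$, let $H_0$ be its part of lowest weight. Then $\nu(H|_X)\ge\wt H$, with strict inequality exactly when $H_0(\bar x,\bar y,\bar z,\bar w)=0$. In particular $\wt g=\nu(g)=\nu(x)+\nu(y)$, and $xy+g_0$ is a relation among $\bar x,\bar y,\bar z,\bar w$. The ideal of all polynomial relations is a prime of height at most one, so it is generated by the irreducible polynomial $xy+g_0$.

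Now let $H$ represent an element of $\fa_i$. If $\wt H<i$, then $H_0$ is a multiple of $xy+g_0$, and we can raise $\wt H$ by subtracting a multiple of $xy+g$. After finitely many steps $\wt H\ge i$. This proves the assertion on $\fa_i$. Finally, $Y=\Proj_X\bigoplus_{i\ge0}f_*\cO_Y(-iE)$ because $-E$ is $f$-ample, and we have just identified this with the weighted blow-up.
\end{proof}

\begin{Corollary}\label{cor:small}
If $a=1$, then \textup{(\ref{th:main}.1)} holds with $s=t=1$. If $a\ge2$, then case \textup{(\ref{prop:num}.1)} is impossible.
\end{Corollary}

\begin{proof}
Take any coordinates with equation $xy+z^2+w^N=0$. If $a=1$, they are adapted, and Proposition \ref{prop:key} gives the weights $(1,1,1,1)$. In case (\ref{prop:num}.1) we have $\nu\ge2$ on $\fm$ and $a+1\le4$, so they are again adapted, now with weights $(2,2,2,2)$. Then $\nu$ takes only even values on $\cO\setminus\{0\}$, hence on the function field. But a uniformizer along $E$ has value $1$.
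\end{proof}

From now on $a\ge2$. The next lemma expresses in terms of weights that $Y$ is terminal.

\begin{Lemma}\label{lem:test}
In adapted coordinates, there are no positive integers $\alpha,\beta,\gamma$ such that $\gamma<a$, the series $g(z'w^\gamma,w)$ in $z',w$ is divisible by $w^{\alpha+\beta}$, and
\[
(\alpha,\beta,\gamma,1)\ge\frac{\gamma}{a}\bigl(\nu(x),\nu(y),\nu(z),\nu(w)\bigr)
\]
in each component.
\end{Lemma}

\begin{proof}
Given such integers, blow up $X$ with weights $(\alpha,\beta,\gamma,1)$. The chart $(x,y,z)=(x'w^\alpha,y'w^\beta,z'w^\gamma)$ has the equation
\[
x'y'+g(z'w^\gamma,w)/w^{\alpha+\beta}=0.
\]
Its open subset $x'\ne0$ is smooth with coordinates $x',z',w$, and there $\omega=w^\gamma dx'\wedge dz'\wedge dw/x'$. So $w=0$ defines in this subset a prime divisor $F$ with center $P$ and discrepancy $\gamma$.

By Proposition \ref{prop:key} and the assumed inequality, $\ord_F\fa_i\ge i\gamma/a$ for all $i$. For sufficiently divisible $i$ we have $\fa_i\cO_Y=\cO_Y(-iE)$. Hence $\ord_FE\ge\gamma/a$, contrary to Lemma \ref{lem:compare}.
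\end{proof}

\begin{Lemma}\label{lem:normal}
Let $x,y,z,w$ be adapted coordinates.

\smallskip
\noindent\textup{(\ref{lem:normal}.1)} $\nu(y)>a$.\\
\textup{(\ref{lem:normal}.2)} Assume that $\nu(z)>\nu(w)$ and $\wt g\ge2\nu(z)$. Then $\wt g=2\nu(z)$, and there are adapted coordinates with the same weights in which $g=z^2+w^N$ and $N\nu(w)\ge2\nu(z)$.
\end{Lemma}

\begin{proof}
(\ref{lem:normal}.1)
Lemma \ref{lem:test} with $\alpha=\beta=\gamma=1$ shows that some weight exceeds $a$. It is neither $\nu(z)$ nor $\nu(w)$, since their sum is $a+1$.

\smallskip
\noindent(\ref{lem:normal}.2)
The monomials $zw$ and $w^2$ have weights less than $\wt g$. As $g$ has multiplicity $2$, it contains $z^2$, and so $\wt g=2\nu(z)$. By Weierstrass preparation,
\[
g=\varepsilon\cdot\bigl((z+p_1(w))^2+p_2(w)\bigr)
\]
with a unit $\varepsilon$. Comparing weights gives $\wt p_1\ge\nu(z)$ and $\wt p_2\ge2\nu(z)$. Since $P$ is an isolated singularity, $p_2\ne0$, and thus $p_2=(w')^N$ where $w'$ is $w$ times a unit. Pass to the coordinates $x,\ y/\varepsilon,\ z+p_1,\ w'$. The third weight does not decrease and the others are unchanged. So the new coordinates are adapted, and by Proposition \ref{prop:key} the third weight is unchanged too.
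\end{proof}

It remains to treat (\ref{prop:num}.2) and (\ref{prop:num}.3), one in each of the next two sections.

\section{Exceptional Case}\label{sec:excep}

\begin{Proposition}\label{prop:excep}
In case \textup{(\ref{prop:num}.2)}, $f$ is as in \textup{(\ref{th:main}.2)}.
\end{Proposition}

We find the coordinates by viewing $\fm/\fm^2$ from the point of index $5$ on $Y$.

\begin{Lemma}\label{lem:excep}
In case \textup{(\ref{prop:num}.2)}, there are adapted coordinates with $\nu(z)=3$ and $\nu(w)=2$.
\end{Lemma}

\begin{proof}
By (\ref{th:quoted}.2), $Y$ has a single non-Gorenstein point $Q$, and it is a quotient singularity $\frac15(1,-1,b_Q)$ with $b_Q\equiv\pm av_Q\equiv\pm2$ modulo $5$. Equivalently it has type $\frac15(1,2,3)$. Let $y_1,y_2,y_3$ be the corresponding coordinates on its cover $\bC^3$.

By Lemma \ref{lem:compare}, $0<\ord_GE<1/4$. So $G$ has center $Q$ and $\ord_GE=1/5$, and the discrepancy of $G$ over $Y$ is $1/5$. A divisor of discrepancy less than $1$ over a terminal variety appears on every resolution, so $G$ is toric over the germ $Q\in Y$. The only non-negative vector in $\bZ^3+\bZ\cdot\frac15(1,2,3)$ whose entries add up to $6/5$ is $\frac15(1,2,3)$. Thus $\ord_G$ is the monomial valuation for the grading $\deg y_j=j/5$. The equation of the preimage of $E$ in $\bC^3$ has order $1/5$, so its initial form is a scalar multiple of $y_1$. It follows that every non-zero element of $\fa_i$ has initial form divisible by $y_1^i$.

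Since $\ord_G$ is the $\fm$-adic order on $\cO$, taking the part of degree $1$ embeds $\fm/\fm^2$ in the span of the monomials of degree $1$ divisible by $y_1$. There are exactly four of them:
\[
\xi_1=y_1y_2^2,\qquad \xi_2=y_1^2y_3,\qquad \xi_3=y_1^3y_2,\qquad \xi_5=y_1^5.
\]
Hence they form a basis of $\fm/\fm^2$, and $V_i$ lies in the span of the $\xi_j$ with $j\ge i$. The part of degree $2$ of the equation of $X$ shows that $q$ is a quadratic relation among these monomials. So $q=\xi_1\xi_5-\xi_3^2$ up to a scalar.

As $d_1=1$, we have $\dim V_2=3$. As $d_2=2$ and $\fm^2$ contains an element of value $2$, we have $\dim V_2/V_3\le1$. Therefore $V_2=\langle\xi_2,\xi_3,\xi_5\rangle$ and $V_3=\langle\xi_3,\xi_5\rangle$. Lift $\xi_3$ to $z\in\fa_3$ and $\xi_2$ to $w\in\fa_2$. On the plane $z=w=0$ the form $q$ is $\xi_1\xi_5$, and $\nu(z)+\nu(w)\ge5=a+1$. Remark \ref{rem:Morse} and Proposition \ref{prop:key} now give the lemma.
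\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:excep}}]
In the coordinates of Lemma \ref{lem:excep} we have $\nu(y)\ge5$ by (\ref{lem:normal}.1), so $\wt g=\nu(x)+\nu(y)\ge6$. By (\ref{lem:normal}.2), the weights are $(1,5,3,2)$ and we may take $g=z^2+w^N$ with $N\ge3$. If $N\ge4$, then $(\alpha,\beta,\gamma)=(1,3,2)$ violates Lemma \ref{lem:test}. Hence $N=3$.
\end{proof}

\section{General Case}\label{sec:gen}

\begin{Proposition}\label{prop:gen}
In case \textup{(\ref{prop:num}.3)}, $f$ is as in \textup{(\ref{th:main}.1)} with $t=a$.
\end{Proposition}

Again we begin with the coordinates.

\begin{Lemma}\label{lem:gen}
In case \textup{(\ref{prop:num}.3)}, there are adapted coordinates with $\nu(z)=a$ and $\nu(w)=1$.
\end{Lemma}

\begin{proof}
We first show that the algebra $\cO/\fa_a$ is generated by at most two elements. As $d_1\ge1$, there is $\xi\in\fm$ with $\nu(\xi)=1$. If $m\ge a$, the powers of $\xi$ span $\cO/\fa_a$. If $m<a$, then $d_m=2$, and we choose $\eta$ so that $\xi^m,\eta$ is a basis of $\fa_m/\fa_{m+1}$. The restriction of $\eta/\xi^m$ to $E$ is non-constant, so its powers are linearly independent over $\bC$. Hence the monomials $\xi^{i-mj}\eta^j$ with $0\le j\le\lfloor i/m\rfloor$ are linearly independent in $\fa_i/\fa_{i+1}$. For $i<a$ there are $d_i$ of them, so they form a basis. Thus $\xi$ and $\eta$ generate $\cO/\fa_a$.

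It follows that $\dim V_a\ge2$. We claim that $V_a$ contains a non-zero linear form on whose kernel $q$ has rank at least $2$. If $q$ has rank $4$, any non-zero form will do. If $q$ has rank $3$, the forms which fail define the tangent planes of the cone $G$. They make up a smooth conic in the dual projective space, and this conic contains no line. The claim follows.

Lift such a form to $z\in\fa_a$. Inside its kernel choose a plane on which $q$ is non-degenerate, and take $w\in\fm$ whose linear part cuts out this plane. Then $\nu(z)+\nu(w)\ge a+1$, and we apply Remark \ref{rem:Morse} and Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:gen}}]
Take the coordinates of Lemma \ref{lem:gen}, and put $s=\nu(x)$ and $d=\wt g=s+\nu(y)$.

Suppose that $d<2a$. Every monomial $z^iw^j$ of $g$ then satisfies
\[
(a-1)i+j\ge d-1.
\]
Indeed, this follows from $ai+j\ge d$ when $i\le1$, and from $2a-2\ge d-1$ when $i\ge2$. Also $\nu(y)-1\ge\frac{a-1}{a}\nu(y)$ by (\ref{lem:normal}.1). So $(\alpha,\beta,\gamma)=(s,\nu(y)-1,a-1)$ violates Lemma \ref{lem:test}.

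Hence $d\ge2a$. By (\ref{lem:normal}.2), the weights are $(s,2a-s,a,1)$ with $s\le a$, and we may take $g=z^2+w^N$ with $N\ge2a$. Finally, if $k=\gcd(s,a)>1$, then $(\alpha,\beta,\gamma)=\frac1k(s,2a-s,a)$ violates Lemma \ref{lem:test}. So $s$ and $a$ are coprime.
\end{proof}

Theorem \ref{th:main} follows from Proposition \ref{prop:num}, Corollary \ref{cor:small}, and Propositions \ref{prop:excep} and \ref{prop:gen}.

\end{document}
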